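\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\Cc{\mathcal{C}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Kc{\mathcal{K}}
\def\Lc{\mathcal{L}}
\def\Oc{\mathcal{O}}
\def\Pc{\mathcal{P}}
\def\Rc{\mathcal{R}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\Var{\mathrm{Var}}
\def\Tr{\mathrm{Tr}}
\def\KL{\mathrm{KL}}
\def\Ent{\mathrm{Ent}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

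\title{It\^o's formula for flows of conditional measures\\ without summable jumps or compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove It\^o's formula along the conditional laws of a semimartingale given an arbitrary subfiltration. The jumps of the semimartingale need not be summable, and the subfiltration need not satisfy the compatibility (immersion) condition. For the trivial filtration, we extend the formulas of Guo, Pham and Wei and of Talbi, Touzi and Zhang with no extra regularity of the functional. For a compatible filtration, continuous second order derivatives suffice. For a general filtration, we ask in addition that one mixed derivative be H\"older continuous in space, with any positive exponent and in any dimension.

The exponent cannot be taken to be zero: a quadratic functional with a $C^2_b$ kernel, evaluated along conditional laws of a real Brownian motion, may fail to be a semimartingale. The main tool is a bound on the quadratic variation of the flow, obtained from an entropy balance at each spatial scale.
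\end{abstract}

\section{Introduction}

Dynamic programming for mean-field systems and for partially observed systems rests on a chain rule for $\Phi(\mu_t)$. Here $\Phi$ is a function of a probability measure, and
\[
\mu_t=\mathrm{Law}(X_t\,|\,\Gc_t)
\]
is the law of an $\F$-semimartingale $X$ given a smaller filtration $\G$. For It\^o processes, with $\G$ trivial or generated by a common Brownian noise, this rule is classical \cite{BLPR,CD,CCD}.

There are two main routes to discontinuous semimartingales. Guo, Pham and Wei \cite{GPW} treated trivial $\G$ by approximating $\Phi$ with cylindrical functions. Their method was extended to conditional laws by Guo and Zhang \cite{GZ}, and to random fields by Liu and Zhang \cite{LZ}. Talbi, Touzi and Zhang \cite{TTZ} independently treated trivial $\G$ by discretizing time, and this method was extended to conditional laws in \cite{FTT,TT}.

\paragraph{Summable jumps and compatibility} These results have two restrictions. First, all of \cite{GPW,GZ,LZ,TT,TTZ} work with summable jumps, $\sum_t|\Delta X_t|<\infty$. This excludes every L\'evy process whose jump part has infinite variation.

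Second, the conditional results describe the law of $X_t$ given one fixed $\sigma$-algebra. In \cite{FTT,TT} this is the definition of the flow. In \cite{GZ,LZ} it follows from the \emph{compatibility} condition, under which $\mu_t=\mathrm{Law}(X_t|\Gc_T)$. Compatibility says that future observations carry no information on the present state. It typically fails in filtering. Without it, $\mu$ can move while $X$ stands still, so increments of $\mu$ cannot be bounded by increments of $X$.

\paragraph{Our work} We remove both restrictions.
\begin{itemize}
\item Theorem \ref{thm1} treats trivial $\G$. It contains the main formula of \cite{GPW} (Theorem 3.1 there), and replaces $\E\sum|\Delta X_t|<\infty$ by $\E\sum|\Delta X_t|^2\wedge|\Delta X_t|<\infty$.
\item Theorem \ref{thm2}, the main result, treats \emph{every} subfiltration $\G$ under the same condition on $X$. It requires $\nabla_x\nabla_y\frac{\delta^2\Phi}{\delta\mu^2}$ to be $\alpha$-H\"older in $(x,y)$ for some $\alpha>0$. For compatible $\G$ one may take $\alpha=0$.
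\item Theorem \ref{thm3} shows that $\alpha=0$ is not enough for general $\G$, even when $X$ is a real Brownian motion.
\end{itemize}

\paragraph{Comparison with related works} Corollary \ref{cor1} gives the formula of \cite{GZ,TT}, for functionals with bounded derivatives, without summability of the jumps. Jumps of infinite variation were handled by Cavallazzi \cite{Cav} for the unconditional laws of Poisson stochastic integrals, which are continuous in time. Outside the compatible case, formulas are known for particular continuous dynamics: see Martini \cite{Mar} for the filter of a diffusion, and Cox, K\"allblad, Larsson and Svaluto-Ferro \cite{CKLS} for measure-valued martingales solving a Brownian equation. Theorem \ref{thm2} assumes no equation for $\mu$ and no martingale representation in $\G$.

Several of these papers go further in directions that we do not pursue. These are additional state variables and polynomial growth \cite{GZ}, derivatives bounded only in $L^2(\mu)$ \cite[Theorem 3.3]{GPW}, random fields \cite{LZ,TT}, and weaker moments or spatial regularity for special dynamics \cite{Cav,CKLS}. See also \cite{BTW} for a $C^1$ formula under compatibility, and \cite{GuZ} for a formula on $\Pc_2(\Pc_2(\R^d))$.

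\paragraph{Entropy approach} We show that $\mu$ has bounded quadratic variation in the dual of a weighted $C^{1+\beta}$ space, for every $\beta>0$. After smoothing at scale $\eps$, the relative entropies between successive values of $\mu$ have an expected sum of order at most $\eps^{-2}$, whatever $\G$ is. The component of a $C^{1+\beta}$ function at that scale has size $\eps^{1+\beta}$. The scales can therefore be summed.

Entropy was used to bound the variation of a martingale of probabilities by Neyman \cite{Ney}, and entropy balances for filters appear in \cite{MN}. We combine these ideas with a weighted Pinsker inequality in the spirit of \cite{BV} and a Littlewood--Paley decomposition. The proof of Theorem \ref{thm1} starts from the discretization of \cite{TTZ}. The last step in the proof of Theorem \ref{thm2} is F\"ollmer's pathwise argument \cite{Fol}.

\paragraph{Outline of the paper} Section \ref{sec2} defines the classes of functionals and the flow. Section \ref{sec3} states and proves the two formulas. Section \ref{sec4} specializes them to common noise, filters and measure-valued martingales. Section \ref{sec5} constructs the counterexample.

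\section{Notations and Preliminaries}\label{sec2}

We work on $(\Omega,\Fc,\P)$ with two filtrations $\G\subset\F$ on $[0,T]$, both satisfying the usual conditions. The process $X$ is an $\R^d$-valued c\`adl\`ag $\F$-semimartingale, and $X^*=\sup_{t\le T}|X_t|$.
\begin{itemize}
\item $\Pc_2$ is the space of probability measures on $\R^d$ with finite second moment, with the Wasserstein distance $W_2$. We write $\la f,m\ra=\int f\,dm$, and $B_R$ is the closed centered ball of radius $R$.
\item $\|\cdot\|_{C^\alpha}$ is the supremum norm if $\alpha=0$. It is the supremum norm plus the $\alpha$-H\"older seminorm if $0<\alpha<1$.
\item $\pi=(t_i)$ is a deterministic partition of $[0,T]$, with mesh $|\pi|$. The total variation of a process $A$ on $[0,T]$ is $\Var(A)$. Constants $C$ may change from line to line and never depend on $\pi$.
\item $\G$ is \emph{compatible} if, for each $t$, $\Fc_t$ and $\Gc_T$ are conditionally independent given $\Gc_t$.
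\end{itemize}

We use the following standard facts \cite{DM,Pro}. By Davis' inequality, $\E\sup|M|$ and $\E[M,M]_T^{1/2}$ are comparable for local martingales starting from $0$, in discrete or continuous time. Those for which they are finite form the Banach space $\Hc^1$. A c\`adl\`ag process $A$ with $A_0=0$ and $\E\Var(A)<\infty$ has a dual predictable projection $A^p$ on $\G$. It satisfies
\[
\E[A^p_t-A^p_s|\Gc_s]=\E[A_t-A_s|\Gc_s],\qquad \E\Var(A^p)\le\E\Var(A).
\]
This projection commutes with the integration of bounded $\G$-predictable processes, and it extends by localization along $\G$-stopping times.

\paragraph{Differentiability of functions of probability measures}

\begin{Definition}\label{def1}
Let $a\in\{0,1\}$. A function $\Phi:\Pc_2\to\R$ belongs to $\Cc^{1,1}_a$ if there is a function $\varphi=\frac{\delta\Phi}{\delta\mu}$ on $\Pc_2\times\R^d$ such that
\begin{itemize}
\item $\varphi$ and its $x$-derivatives $\nabla\varphi=\partial_\mu\Phi$ and $\nabla^2\varphi=\partial_x\partial_\mu\Phi$ are jointly continuous;
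\item $(1+|x|)^{-a}|\nabla\varphi(m,x)|$ and $|\nabla^2\varphi(m,x)|$ are bounded on $\Kc\times\R^d$ for each compact $\Kc\subset\Pc_2$;
\item for $m,m'\in\Pc_2$ and $\nu=m'-m$, we have $\Phi(m')-\Phi(m)=\int_0^1\la\varphi(m+\lambda\nu,\cdot),\nu\ra\,d\lambda$.
\end{itemize}
\end{Definition}

The class $\Cc^{1,1}(\Pc_2(\R^d))$ of \cite[Section 2]{GPW} is contained in $\Cc^{1,1}_0$. The time-independent functionals of \cite{TTZ} belong to $\Cc^{1,1}_1$.

\begin{Definition}\label{def2}
Let $\alpha\in[0,1)$. A function $\Phi\in\Cc^{1,1}_0$ belongs to $\Cc^{2,\alpha}$ if there is a function $k=\frac{\delta^2\Phi}{\delta\mu^2}$ on $\Pc_2\times\R^d\times\R^d$ such that
\begin{itemize}
\item $k$, $\nabla_xk$, $\nabla_yk$ and $Hk:=\nabla_x\nabla_yk$ are jointly continuous;
\item $\sup_{m\in\Kc}\|Hk(m,\cdot,\cdot)\|_{C^\alpha}<\infty$ for each compact $\Kc\subset\Pc_2$;
\item for $\nu=m'-m$, we have $\varphi(m',x)-\varphi(m,x)=\int_0^1\la k(m+\lambda\nu,x,\cdot),\nu\ra\,d\lambda$.
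\end{itemize}
\end{Definition}

We abbreviate $\varphi(m)=\varphi(m,\cdot)$ and $k(m)=k(m,\cdot,\cdot)$. After subtracting values at $x=0$ and at $y=0$, we may and do assume that
\begin{equation}\label{normal}
\varphi(m,0)=0,\qquad k(m,0,y)=k(m,x,0)=0.
\end{equation}
Then $|k|\le C|x||y|$, $|\nabla_xk|\le C|y|$ and $|\nabla_yk|\le C|x|$ for $m$ in a compact set.

\paragraph{The flow of conditional laws} Suppose that $X^*\in L^2$. We localize in compact sets by the de la Vall\'ee-Poussin argument, as in \cite{CKLS}. Choose $R_j\ge0$ with $R_{j+1}\ge R_j+1$ and $\E[(1+X^*)^21_{\{X^*>R_j\}}]\le2^{-j}$. For $u\geq 0$ put
\[
w(u)=1+\sum_{j\ge1}\min\{(u-R_j)^+,1\},\qquad v(u)=(1+u)w(u).
\]
Then $w$ is nondecreasing, $1$-Lipschitz and unbounded, and $\E[v(X^*)^2]<\infty$. Write $w(x)=w(|x|)$ and $v(x)=v(|x|)$, so that $v(x+y)\le v(x)(1+|y|)^2$.

Let $Z_t=\E[v(X^*)^2|\Gc_t]$, in its c\`adl\`ag version, and define
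\[
\Kc_n=\{m:\la v^2,m\ra\le n\},\qquad \tau_n=\inf\{t\le T:Z_t>n\},\qquad\Omega_n=\{\tau_n=\infty\}.
\]
The set $\Kc_n$ is convex and compact in $\Pc_2$. By Doob's maximal inequality, $\P(\Omega_n)\uparrow1$, and $Z^*=\sup_tZ_t$ satisfies $\E\sqrt{Z^*}<\infty$.

The flow $\mu_t=\mathrm{Law}(X_t|\Gc_t)$ has a $W_2$-c\`adl\`ag version (compare \cite{Yor}). Indeed, its values at rational times and at $T$ lie in $\Kc_n$ as soon as $n\ge Z^*$. For $f$ in a countable dense subset of $C_c(\R^d)$, the values $\la f,\mu_t\ra$ at these times are those of the optional projection of $f(X)$, which is c\`adl\`ag \cite[VI.47]{DM}. By compactness, one-sided limits exist in $\Pc_2$, and the right limits give the version. By lower semicontinuity,
\begin{equation}\label{inK}
\la v^2,\mu_t\ra\le Z_t\ \text{ for all }t,\qquad \mu_t\in\Kc_n\ \text{ for }t<\tau_n,\qquad\mu_{t-}\in\Kc_n\ \text{ for }0<t\le\tau_n .
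\end{equation}
We write $\Delta\mu_r=\mu_r-\mu_{r-}$ and $\Delta_i\mu=\mu_{t_{i+1}}-\mu_{t_i}$.

\section{It\^o's Formula for Flows of Conditional Measures}\label{sec3}

\subsection{It\^o's Formula and Its Sharpness}

For $a\in\{0,1\}$ we consider the following condition.

\medskip\noindent{\bf (H)$_a$}\; We have $X^*\in L^2$, and $X=X_0+V+L$, where $V$ is adapted, c\`adl\`ag and of finite variation, $L$ is a local martingale, and $V_0=L_0=0$. Moreover $\E\Lambda_T<\infty$, where
\[
\Lambda_t=\int_0^t(1+|X_{r-}|)^a|dV_r|+\Tr[X,X]^c_t+\sum_{0<r\le t}|\Delta X_r|^2\wedge|\Delta X_r|^{1+a}.
\]

Under this condition $L\in\Hc^1$, since $\sup|L|\le2X^*+\Var(V)$. For a random field $\psi=(\psi_r(x))$ of class $C^2$ in $x$, put
\begin{align*}
A^\psi_t={}&\int_0^t\nabla\psi_r(X_{r-})\cdot dV_r+\frac12\int_0^t\Tr\big(\nabla^2\psi_r(X_{r-})\,d[X,X]^c_r\big)\\
&+\sum_{0<r\le t}\big\{\psi_r(X_r)-\psi_r(X_{r-})-\nabla\psi_r(X_{r-})\cdot\Delta X_r\big\}.
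\end{align*}
We write $A^\Phi$ for $A^\psi$ with $\psi_r=\varphi(\mu_{r-})$. The jumps of the flow enter through
\[
\Sigma^\Phi_t=\sum_{0<r\le t}\big\{\Phi(\mu_r)-\Phi(\mu_{r-})-\la\varphi(\mu_{r-}),\Delta\mu_r\ra\big\}.
\]

\begin{Theorem}[It\^o's formula, deterministic flows]\label{thm1}
Let $a\in\{0,1\}$. Suppose that $X$ satisfies {\bf (H)$_a$}, that $\Phi\in\Cc^{1,1}_a$, and that $\mu_t=\P_{X_t}$. Then $A^\Phi$ has integrable variation, the series $\Sigma^\Phi$ converges absolutely, and
\begin{equation}\label{ito1}
\Phi(\mu_t)-\Phi(\mu_0)=\E[A^\Phi_t]+\Sigma^\Phi_t,\qquad 0\le t\le T.
\end{equation}
\end{Theorem}

\begin{Remark}
Take $a=0$. Since $L\in\Hc^1$, we may replace $dV$ by $dX$ in $\E[A^\Phi_t]$. If also $\E\sum|\Delta X_r|<\infty$, the sums in \eqref{ito1} can be split. At each of the countably many times with $\Delta\mu_r\ne0$, the term $\E[\varphi(\mu_{r-},X_r)-\varphi(\mu_{r-},X_{r-})]$ cancels $\la\varphi(\mu_{r-}),\Delta\mu_r\ra$. What remains is the formula of \cite[Theorem 3.1]{GPW}; see also Remark \ref{remL2}. In the same way, $a=1$ gives the formula of \cite{TTZ} for time-independent functionals.
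\end{Remark}

For random flows, the two integrals in It\^o's formula are limits of the Riemann sums
\[
I^\pi_t=\sum_i\la\varphi(\mu_{t_i}),\mu_{t_{i+1}\wedge t}-\mu_{t_i\wedge t}\ra,\qquad
Q^\pi_t(k)=\sum_i\la k(\mu_{t_i}),(\mu_{t_{i+1}\wedge t}-\mu_{t_i\wedge t})^{\otimes2}\ra .
\]

\begin{Theorem}[It\^o's formula, arbitrary subfiltrations]\label{thm2}
Suppose that $X$ satisfies {\bf (H)$_0$}, that $\Phi\in\Cc^{2,\alpha}$, and that $\mu_t=\mathrm{Law}(X_t|\Gc_t)$. Assume either that $\alpha\in(0,1)$, or that $\alpha=0$ and $\G$ is compatible.
\begin{itemize}
\item[(i)] There is a $\G$-local martingale $N^\Phi$ such that, for each $t$, as $|\pi|\to0$, the sums $I^\pi_t$ converge in probability to
\[
\int_0^t\Big\la\frac{\delta\Phi}{\delta\mu}(\mu_{r-}),d\mu_r\Big\ra:=(A^\Phi)^p_t+N^\Phi_t .
\]
\item[(ii)] There is a $\G$-adapted c\`adl\`ag process $Q$ of finite variation such that $Q^\pi_t(k)\to Q_t$ in probability for each $t$. Its jumps are $\Delta Q_r=\la k(\mu_{r-}),(\Delta\mu_r)^{\otimes2}\ra$. We denote its continuous part by $Q^c_t=\int_0^t\la k(\mu_{r-}),d[\mu,\mu]^c_r\ra$.
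\item[(iii)] Almost surely, $\Sigma^\Phi$ converges absolutely, and for all $t\le T$,
\begin{equation}\label{ito2}
\Phi(\mu_t)-\Phi(\mu_0)=\int_0^t\Big\la\frac{\delta\Phi}{\delta\mu}(\mu_{r-}),d\mu_r\Big\ra+\frac12\int_0^t\Big\la\frac{\delta^2\Phi}{\delta\mu^2}(\mu_{r-}),d[\mu,\mu]^c_r\Big\ra+\Sigma^\Phi_t .
\end{equation}
In particular, $\Phi(\mu)$ is a $\G$-semimartingale.
\end{itemize}
\end{Theorem}

For integrands $\chi(m)f(x)$ and $\chi(m)f(x)g(y)$, the two integrals are the classical ones,
\[
\int\chi(\mu_{r-})\,d\la f,\mu_r\ra\qquad\text{and}\qquad\int\chi(\mu_{r-})\,d[\la f,\mu\ra,\la g,\mu\ra]^c_r.
\]
The proof obtains the general integrals as limits of sums of these. Section \ref{sec4} uses this to compute them.

\begin{Remark}[Linear growth]
Suppose that $\Phi$ satisfies Definition \ref{def2} with $\Cc^{1,1}_1$ in place of $\Cc^{1,1}_0$, as the variance does. Put $f_0=\varphi(\delta_0)$. Then $|\nabla\varphi(m,x)-\nabla f_0(x)|\le C\int|y|\,m(dy)$ for $m$ in a compact set, so Theorem \ref{thm2} applies to $\Phi-\la f_0,\cdot\ra$. Under {\bf (H)$_1$}, the remaining term $\la f_0,\mu\ra$ is $(A^{f_0})^p$ plus a $\G$-martingale, by Lemma \ref{lemA} below. Hence Theorem \ref{thm2} holds for such $\Phi$ under {\bf (H)$_1$}.
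\end{Remark}

The hypothesis on $\alpha$ is optimal in the H\"older scale. For $\kappa\in C^2_b(\R)$ let
\[
\Phi_\kappa(m)=\iint\kappa(x-y)\,m(dx)\,m(dy).
\]
Up to the normalization \eqref{normal}, its second linear derivative is $\kappa(x-y)+\kappa(y-x)$. Thus $\Phi_\kappa\in\Cc^{2,0}$, with bounds that are uniform on $\Pc_2$.

\begin{Theorem}[Sharpness]\label{thm3}
Let $W$ be a real Brownian motion on $[0,1]$, with augmented filtration $\F$. There are a subfiltration $\G$ and a function $\kappa\in C^2_b(\R)$ such that $\Phi_\kappa(\mathrm{Law}(W_t|\Gc_t))$, $0\le t\le1$, is not a $\G$-semimartingale.
\end{Theorem}

\subsection{Proof of Theorem \ref{thm1}}

Call $f\in C^2(\R^d)$ \emph{$c$-bounded} if $|\nabla f(x)|\le c(1+|x|)^a$ and $|\nabla^2f(x)|\le c$ for all $x$.

\begin{Lemma}\label{lemA}
Assume {\bf (H)$_a$}.
\begin{itemize}
\item[(a)] If each $\psi_r$ is $c$-bounded, then $|dA^\psi|\le Cc\,d\Lambda$. Along a given path, the bounds are needed only on $B_{X^*}$.
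\item[(b)] If the fields $\psi^l$ are $c$-bounded and $(\nabla\psi^l,\nabla^2\psi^l)\to(\nabla\psi,\nabla^2\psi)$ pointwise, then $\E\Var(A^{\psi^l}-A^\psi)\to0$.
\item[(c)] If $f$ is a $c$-bounded $\Fc_s$-measurable random function, then for $t\ge s$,
\[
\E[f(X_t)-f(X_s)|\Fc_s]=\E[A^f_t-A^f_s|\Fc_s].
\]
\end{itemize}
\end{Lemma}

\begin{proof}
A term of the sum in $A^\psi$ is at most $\frac c2|\Delta X_r|^2$ in absolute value. When $a=0$ it is also at most $2c|\Delta X_r|$. This gives (a), and (b) follows by dominated convergence.

For (c), the classical It\^o formula gives
\begin{equation}\label{classical}
f(X_t)-f(X_s)-(A^f_t-A^f_s)=\int_s^t\nabla f(X_{r-})\cdot dL_r .
\end{equation}
It applies to an $\Fc_s$-measurable $f$ by approximation with countably valued ones in the separable space $C^2(\R^d)$. The right side is a local martingale. The left side is dominated by $Cc((1+X^*)^2+\Lambda_T)$, so it is a martingale.
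\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Here $\G$ is trivial, so $\mu$ stays in one convex compact set $\Kc_n$. Take a partition $\pi$ containing $t$, and define the deterministic field
\[
\psi^\pi_r=\int_0^1\varphi(\mu_{t_i}+\lambda\Delta_i\mu)\,d\lambda,\qquad r\in(t_i,t_{i+1}].
\]
These fields are $c$-bounded for a common $c$. By Definition \ref{def1} and Lemma \ref{lemA}(c), $\Phi(\mu_t)-\Phi(\mu_0)=\E[A^{\psi^\pi}_t]$. For fixed $r$, as $|\pi|\to0$, we have $\mu_{t_i}\to\mu_{r-}$ and $\mu_{t_{i+1}}\to\mu_r$. Lemma \ref{lemA}(b) gives
\begin{equation}\label{averaged}
\Phi(\mu_t)-\Phi(\mu_0)=\E[A^{\bar\psi}_t],\qquad\bar\psi_r=\int_0^1\varphi(\mu_{r-}+\lambda\Delta\mu_r)\,d\lambda .
\end{equation}
The field $\bar\psi_r-\varphi(\mu_{r-})$ vanishes outside the countable deterministic set $\{r:\Delta\mu_r\neq0\}$. So $A^{\bar\psi}-A^\Phi$ is the sum of its jumps on that set, and it has integrable variation. Letting $s\uparrow r$ in Lemma \ref{lemA}(c) gives $\E[\Delta A^f_r]=\la f,\Delta\mu_r\ra$ for deterministic $c$-bounded $f$. Therefore
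\[
\E[A^{\bar\psi}_t-A^\Phi_t]=\sum_{0<r\le t}\la\bar\psi_r-\varphi(\mu_{r-}),\Delta\mu_r\ra=\Sigma^\Phi_t,
\]
and the series converges absolutely.
\end{proof}

\begin{Remark}\label{remL2}
Suppose that $a=0$ and that $\nabla\varphi,\nabla^2\varphi$ are globally bounded, as in \cite{GPW}. Then $X^*\in L^2$ can be weakened to $X_r,X_{r-}\in L^2$ for each $r$. Indeed $[L,L]_T^{1/2}\le C(1+\Lambda_T)$, so $L\in\Hc^1$, $X^*\in L^1$, and Lemma \ref{lemA} still holds. Let
\begin{equation}\label{gamma}
\gamma_R(x)=x\,\zeta_0(x/R),\qquad R\ge1,
\end{equation}
where $\zeta_0\in C_c^\infty$ equals $1$ on $B_1$. The functional $m\mapsto\Phi(m\circ\gamma_R^{-1})$ has weakly continuous derivatives, bounded uniformly in $R$. The proof of \eqref{averaged} applies to it. Letting $R\to\infty$ with Lemma \ref{lemA}(b) gives \eqref{averaged} for $\Phi$, and the rest is unchanged.
\end{Remark}

\subsection{Proof of Theorem \ref{thm2}}

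We first bound the quadratic variation of the flow. We then construct the two integrals and conclude by Taylor's formula. Throughout, $a=0$ and $\beta=\alpha/3$.

\subsubsection{Quadratic variation of the flow}

Put $D_0u=u$, and $D_hu=(u(\cdot+h)-u)/|h|^\beta$ for $0<|h|\le1$. When $\beta=0$, only $h=0$ is used. For $f\in C^1(\R^d)$ and $\nu=m'-m$ with $m,m'\in\Pc_2$, define
\[
\|f\|_\beta=\sup_{x,h}\frac{|D_h\nabla f(x)|}{w(x)},\qquad|\nu|_\beta=\sup\{\la f,\nu\ra:\|f\|_\beta\le1\}.
\]
In the last supremum we may take $f(0)=0$, and then $|f(x)|\le v(x)\le(1+|x|)^2$. Hence $|m'-m|_\beta$ is lower semicontinuous on $\Pc_2\times\Pc_2$, and it is at most $\la v,m+m'\ra$.

\begin{Proposition}\label{key}
Assume {\bf (H)$_0$}. Suppose that $\beta>0$, or that $\beta=0$ and $\G$ is compatible. Then for each $n$,
\[
\sup_\pi\E\big[(S^n_\pi)^{1/2}\big]<\infty,\qquad\text{where }S^n_\pi=\sum_i|\mu_{t_{i+1}\wedge\tau_n}-\mu_{t_i\wedge\tau_n}|_\beta^2 .
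\]
\end{Proposition}

The case $\beta>0$ needs two lemmas. For a function $u$ on $\R^d$, write $u_\eps=\eps^{-d}u(\cdot/\eps)$. Let
\[
\rho(x)=\prod_{i=1}^d\varrho(x_i),\qquad\varrho(z)=\tfrac14(1+|z|)e^{-|z|},\qquad\Lc=\prod_{i=1}^d(1-\partial_i^2)^2 .
\]
The probability density $\varrho$ is $C^2$, with $|\varrho'|\le\varrho$ and $|\varrho''|\le\varrho$. Its Fourier transform is $(1+\xi^2)^{-2}$, so $\rho*\Lc u=u$ for $u\in C_c^\infty(\R^d)$. For $m,m'\in\Pc_2$ and $0<\eps\le1$, define
\[
\KL_\eps(m'|m)=\int p'\log\frac{p'}{p}\,dx,\qquad p=\rho_\eps*m,\quad p'=\rho_\eps*m' .
\]

\begin{Lemma}[Entropy balance]\label{lemEnt}
Under {\bf (H)$_0$}, for every $\G$, $\pi$ and $\eps\in(0,1]$,
\[
\E\sum_i\KL_\eps(\mu_{t_{i+1}}|\mu_{t_i})\le C_d\,\eps^{-2}\big(1+\E|X_0|+\E\Lambda_T\big).
\]
\end{Lemma}

\begin{proof}
The bounds on $\varrho$ give $|\nabla p|\le Cp/\eps$ and $|\nabla^2p|\le Cp/\eps^2$. Thus $|\nabla\log p|\le C/\eps$ and $|\nabla^2\log p|\le C/\eps^2$. In particular, the integrals below converge, and the function $g_m=\rho_\eps*\log p$ is $C\eps^{-2}$-bounded, uniformly in $m$.

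Let $\Ent(m)=\int p\log p$. Since $p\le\eps^{-d}$ and $\int p\log p\ge\int p\log\rho$,
\[
-C\Big(1+\int|x|\,m(dx)\Big)\le\Ent(m)\le d\log(1/\eps).
\]
Since $\rho$ is even,
\[
\KL_\eps(m'|m)=\Ent(m')-\Ent(m)-\la g_m,m'-m\ra .
\]
Take $m=\mu_{t_i}$ and $m'=\mu_{t_{i+1}}$. The function $g=g_m-g_m(0)$ is $\Gc_{t_i}$-measurable, hence $\Fc_{t_i}$-measurable. By Lemma \ref{lemA},
\[
\big|\E\la g,\Delta_i\mu\ra\big|=\big|\E[g(X_{t_{i+1}})-g(X_{t_i})]\big|\le C\eps^{-2}\,\E[\Lambda_{t_{i+1}}-\Lambda_{t_i}].
\]
Now sum over $i$. The entropies telescope, and the claim follows.
\end{proof}

\begin{Lemma}[Summation over scales]\label{lemScale}
Let $\beta>0$ and $\eps_j=2^{-j}$. For $m,m'\in\Pc_2$ with $\la v^2,m+m'\ra<\infty$,
\[
|m'-m|_\beta^2\le C\,\la v^2,m+m'\ra\sum_{j\ge0}\eps_j^{2+\beta}\,\KL_{\eps_j}(m'|m).
\]
\end{Lemma}

\begin{proof}
Let $\zeta$ be a smooth even probability density supported in $B_1$, and put $\theta=\zeta-\zeta_2$. Take $f$ with $\|f\|_\beta\le1$ and $f(0)=0$. Then
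\[
f=\zeta*f+\sum_{j\ge1}\theta_{\eps_j}*f=\sum_{j\ge0}\rho_{\eps_j}*g_j,\qquad g_0=(\Lc\zeta)*f,\quad g_j=(\Lc\theta)_{\eps_j}*f\quad(j\geq1).
\]
The partial sums are $\zeta_{\eps_j}*f$. They converge pointwise and are dominated by $Cv$.

Clearly $|g_0|\le Cv$. The function $\Lc\theta$ is even, has integral zero and is supported in $B_2$, so it annihilates affine functions. Moreover,
\[
|f(x+h)-f(x)-\nabla f(x)\cdot h|\le w(x)|h|^{1+\beta},\qquad|h|\le1.
\]
Hence $|g_j|\le C\eps_j^{1+\beta}w$ for $j\ge1$. With $p_j=\rho_{\eps_j}*m$ and $p_j'=\rho_{\eps_j}*m'$, we obtain
\begin{equation}\label{LP}
|m'-m|_\beta\le C\sum_{j\ge0}\eps_j^{1+\beta}\int v\,|p'_j-p_j| .
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\Big(\int v|p_j'-p_j|\Big)^2\le2\int v^2(p_j+p_j')\int\Big(\sqrt{p_j'}-\sqrt{p_j}\Big)^2\le C\la v^2,m+m'\ra\,\KL_{\eps_j}(m'|m).
\]
Here we used $v(x+y)\le v(x)(1+|y|)^2$, and the fact that the squared Hellinger distance is at most the relative entropy. Finally, apply the Cauchy--Schwarz inequality to \eqref{LP}, using $\sum_j\eps_j^\beta<\infty$.
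\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We claim that there are random variables $e_i\ge0$ such that
\begin{equation}\label{ei}
|\Delta_i\mu|_\beta^2\le(Z_{t_i}+Z_{t_{i+1}})\,e_i,\qquad\E\sum_ie_i\le C .
\end{equation}
For $\beta>0$, take $e_i=C\sum_j\eps_j^{2+\beta}\KL_{\eps_j}(\mu_{t_{i+1}}|\mu_{t_i})$. Then \eqref{ei} follows from \eqref{inK} and the two lemmas.

Now let $\beta=0$ and let $\G$ be compatible. Both $\mu_{t_i}$ and $\mu_{t_{i+1}}$ are then conditional laws given $\Gc_{t_{i+1}}$. With $\xi_i=|X_{t_{i+1}}-X_{t_i}|\le 2X^*$,
\[
|\Delta_i\mu|_0^2\le\E[w(X^*)\xi_i|\Gc_{t_{i+1}}]^2\le2Z_{t_{i+1}}\,\E\Big[\frac{\xi_i^2}{1+\xi_i}\Big|\Gc_{t_{i+1}}\Big].
\]
We have $\xi^2/(1+\xi)\le2(\sqrt{1+\xi^2}-1)$. Lemma \ref{lemA}, applied to $f(x)=\sqrt{1+|x-X_{t_i}|^2}$, therefore gives $\E[\xi_i^2/(1+\xi_i)]\le C\,\E[\Lambda_{t_{i+1}}-\Lambda_{t_i}]$. This proves \eqref{ei}.

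In $S^n_\pi$, each term with $t_{i+1}<\tau_n$ is at most $2ne_i$. At most one other term is nonzero, and it is at most $4Z^*$. Thus $S^n_\pi\le2n\sum_ie_i+4Z^*$, and we conclude because $\E\sqrt{Z^*}<\infty$.
\end{proof}

\subsubsection{The first order integral}

We prove part (i). Fix $n$ and put $\tau=\tau_n\wedge T$.

\medskip\noindent{\it Step 1: simple fields.} Let $\psi=\sum_if_i1_{(t_i,t_{i+1}]}$, where the $f_i$ are $c$-bounded and $\Gc_{t_i}$-measurable. Put
\[
J^\psi_t=\sum_i\la f_i,\mu_{t_{i+1}\wedge t}-\mu_{t_i\wedge t}\ra,\qquad N^\psi=J^\psi-(A^\psi)^p .
\]
For $t_i\le s\le t\le t_{i+1}$, Lemma \ref{lemA}(c) gives
\[
\E[J^\psi_t-J^\psi_s|\Gc_s]=\E[f_i(X_t)-f_i(X_s)|\Gc_s]=\E[A^\psi_t-A^\psi_s|\Gc_s].
\]
So $N^\psi$ is a c\`adl\`ag $\G$-martingale.

Suppose also that $|\nabla f_i|,|\nabla^2f_i|\le\eta$ on $B_R$, where $R\ge1$. Then
\[
\|f_i\|_\beta\le\eta+\frac c{w(R-1)},\qquad\E\Var(A^\psi)\le C\,\E\big[(\eta+c1_{\{X^*>R\}})\Lambda_T\big].
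\]
Let $\pi'=(s_j)$ refine $(t_i)$. By Davis' inequality in discrete time,
\[
\E\max_j|N^\psi_{s_j\wedge\tau}|\le C\Big(\eta+\frac c{w(R-1)}\Big)\E\big[(S^n_{\pi'})^{1/2}\big]+C\,\E\Var(A^\psi).
\]
Let $\pi'$ increase to a dense set and use Proposition \ref{key}. We get
\begin{equation}\label{H1}
\E\sup_{t\le\tau}|N^\psi_t|\le C_n\Big(\eta+\frac c{w(R-1)}+c\,\E[\Lambda_T1_{\{X^*>R\}}]\Big).
\end{equation}

\noindent{\it Step 2: passage to the limit.} Let $\psi^\pi_r=\varphi(\mu_{t_i})1_{\{t_i<\tau_n\}}$ for $r\in(t_i,t_{i+1}]$. By \eqref{inK}, these fields are $c$-bounded for some $c=c(n)$. Also $J^{\psi^\pi}=I^\pi$ on $[0,\tau]$. As $|\pi|\to0$, $\psi^\pi_r$ and its first two derivatives converge pointwise to those of $\varphi(\mu_{r-})1_{\{r\le\tau_n\}}$. By Lemma \ref{lemA}(b), $(A^{\psi^\pi})^p\to(A^\Phi_{\cdot\wedge\tau})^p$ in expected total variation.

Fix $\eta$ and $R$. The functions $\nabla\varphi$ and $\nabla^2\varphi$ are uniformly continuous on $\Kc_n\times B_R$. A fine enough continuous partition of unity $(\chi_j)$ on $\Kc_n$ therefore gives a finite sum
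\[
\tilde\varphi(m)=\sum_j\chi_j(m)\varphi(m_j),\qquad m_j\in\Kc_n,
\]
whose first two derivatives are within $\eta$ of those of $\varphi$ on $\Kc_n\times B_R$. Define $\tilde\psi^\pi$ from $\tilde\varphi$ as above. Then
\[
N^{\tilde\psi^\pi}=\sum_j\int\chi^\pi_j\,dN^{\varphi(m_j)},\qquad\chi_j^\pi=\sum_i\chi_j(\mu_{t_i})1_{\{t_i<\tau_n\}}1_{(t_i,t_{i+1}]} .
\]
Each $N^{\varphi(m_j)}_{\cdot\wedge\tau}$ is in $\Hc^1$ by \eqref{H1}, and the $\chi_j^\pi$ converge pointwise and boundedly. So $N^{\tilde\psi^\pi}_{\cdot\wedge\tau}$ converges in $\Hc^1$.

By \eqref{H1} applied to $\psi^\pi-\tilde\psi^\pi$, the $\Hc^1$ distance between $N^{\psi^\pi}_{\cdot\wedge\tau}$ and $N^{\tilde\psi^\pi}_{\cdot\wedge\tau}$ tends to $0$ as $\eta\to0$ and $R\to\infty$, uniformly in $\pi$. Hence $N^{\psi^\pi}_{\cdot\wedge\tau}$ converges in $\Hc^1$. The limits for different $n$ are consistent, since on $[0,\tau]$ each is the limit of $I^\pi-(A^\Phi)^p$. They define $N^\Phi$, and (i) is proved. \qed

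\subsubsection{The second order integral}

In the next lemma, a \emph{kernel} is a function $\ell\in C^1(\R^{2d})$ such that $H\ell$ is continuous, and $|\ell|/((1+|x|)(1+|y|))$ and $|\nabla_x\ell|/(1+|y|)$ are bounded. Let $\tn{\ell}$ be the best constant in
\[
|\la\ell,\nu\otimes\nu\ra|\le\tn{\ell}\,|\nu|_\beta^2,\qquad\nu=m'-m,\quad m,m'\in\Pc_2 .
\]

\begin{Lemma}\label{lemBil}
Let $\ell$ be a kernel with $\|H\ell\|_{C^\alpha}\le1$. If $|H\ell|\le\eta\le1$ on $B_R\times B_R$, where $R\ge1$, then
\[
\tn\ell\le C\big(\eta^{1/3}+1/w(R-1)\big).
\]
\end{Lemma}

\begin{proof}
The function $F(x)=\la\ell(x,\cdot),\nu\ra$ is $C^1$, and $D_h\nabla F(x)=\la D^x_h\nabla_x\ell(x,\cdot),\nu\ra$. Using the definition of $|\nu|_\beta$ once in each variable, we find
\[
\tn\ell\le C\sup_{x,y,h,h'}\frac{|D^x_hD^y_{h'}H\ell(x,y)|}{w(x)w(y)} .
\]
Let $x,y\in B_{R-1}$ and $h,h'\ne0$. Before division by $|h|^\beta|h'|^\beta$, the double difference of $H\ell$ is at most
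\[
4\min\{\eta,|h|^\alpha,|h'|^\alpha\}\le4\eta^{1/3}|h|^\beta|h'|^\beta .
\]
The same bound holds when $h$ or $h'$ is zero, with the corresponding length replaced by $1$. For all other $(x,y)$, the bound holds with $\eta=1$, and $w(x)w(y)\ge w(R-1)$.
\end{proof}

Say that $\tilde k$ has \emph{finite rank} if it is a finite sum $\sum_j\chi_j(m)f_j(x)g_j(y)$, with $\chi_j\in C_b(\Pc_2)$ and $f_j,g_j\in C_c^\infty(\R^d)$. For a function $\tilde k$ of $(m,x,y)$, write $\tn{\tilde k}_n=\sup_{m\in\Kc_n}\tn{\tilde k(m)}$.

\begin{Lemma}\label{lemApp}
For each $n$ there is a sequence $(k_l)$ of finite rank such that
\[
\sup_l\sup_{m\in\Kc_n}\|Hk_l(m)\|_{C^\alpha}<\infty,
\]
and $Hk_l\to Hk$ uniformly on $\Kc_n\times B_R\times B_R$ for every $R$. Consequently $\tn{k_l-k}_n\to0$.
\end{Lemma}

\begin{proof}
By a partition of unity on $\Kc_n$, it suffices to approximate one kernel $\ell=k(m)$, with a $C^\alpha$ bound of the form $C(1+\|H\ell\|_{C^\alpha})$.

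Take $\gamma_R$ from \eqref{gamma}. By \eqref{normal}, the function $\ell(\gamma_R(x),\gamma_R(y))$ has compact support. Its mixed derivative equals $H\ell$ on $B_R\times B_R$. This derivative has $C^\alpha$ norm at most $C\|H\ell\|_{C^\alpha}$, because the first two derivatives of $\gamma_R$ are bounded uniformly in $R\ge1$. Mollification does not increase this norm, and approximates the mixed derivative uniformly. Finally, every element of $C_c^\infty(\R^{2d})$ is a $C^3_b$ limit of finite sums of products $f(x)g(y)$ with $f,g\in C_c^\infty$.

The last assertion follows from Lemma \ref{lemBil}.
\end{proof}

We now prove part (ii). By Step 1 above, $\la f,\mu\ra$ is a $\G$-semimartingale for $f\in C_c^\infty$. So for $\tilde k$ of finite rank, the classical approximation of brackets \cite[Chapter II]{Pro} gives, in probability,
\[
Q^\pi_t(\tilde k)\longrightarrow Q_t(\tilde k):=\sum_j\int_0^t\chi_j(\mu_{r-})\,d[\la f_j,\mu\ra,\la g_j,\mu\ra]_r .
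\]
Choose a subsequence $(\pi_q)$ of the dyadic partitions along which this holds almost surely at all dyadic times. On $\Omega_n$ we then have $\Var(Q(\tilde k))\le\tn{\tilde k}_n\liminf_qS^n_{\pi_q}$. Fatou's lemma and Proposition \ref{key} yield
\[
\E\big[1_{\Omega_n}\Var(Q(\tilde k))^{1/2}\big]\le C_n\,\tn{\tilde k}_n^{1/2}.
\]

Apply this to the differences $k_l-k_{l'}$ from Lemma \ref{lemApp}. Along a subsequence, almost surely on $\Omega_n$, the processes $Q(k_l)$ converge in total variation to a c\`adl\`ag process $Q$. The identity $\Delta Q_r(k_l)=\la k_l(\mu_{r-}),(\Delta\mu_r)^{\otimes2}\ra$ passes to the limit. So do the continuous parts:
\begin{equation}\label{Qc}
Q^c(k_l)\longrightarrow Q^c\quad\text{in total variation, a.s. on }\Omega_n .
\end{equation}
Moreover, on $\Omega_n$,
\[
|Q^\pi_t(k)-Q^\pi_t(k_l)|\le\tn{k-k_l}_n\,S^n_{\pi\cup\{t\}},
\]
and the variables $S^n_\pi$ are bounded in probability. Hence $Q^\pi_t(k)\to Q_t$ in probability on $\Omega_n$. The processes obtained for different $n$ are therefore consistent, and $Q$ is adapted. This proves (ii). \qed

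\subsubsection{End of the proof}

Fix $n$. For $m,m'\in\Kc_n$ and $\nu=m'-m$, Definitions \ref{def1} and \ref{def2} give
\begin{align*}
\Rc(m,m')&:=\Phi(m')-\Phi(m)-\la\varphi(m),\nu\ra-\tfrac12\la k(m),\nu\otimes\nu\ra\\
&\phantom{:}=\int_0^1(1-\lambda)\la k(m+\lambda\nu)-k(m),\nu\otimes\nu\ra\,d\lambda .
\end{align*}
The function $\Rc$ is continuous on $\Kc_n\times\Kc_n$, because $k$ is jointly continuous and $|k|\le C|x||y|$. We have $W_2(m,m+\lambda\nu)\le W_2(m,m')$, and $Hk$ is uniformly continuous on each set $\Kc_n\times B_R\times B_R$. By Lemma \ref{lemBil}, $\tn k_n<\infty$, and there is a bounded nondecreasing function $\varpi$ with $\varpi(0+)=0$ such that
\begin{equation}\label{rem}
|\Rc(m,m')|\le\varpi(W_2(m,m'))\,|m'-m|_\beta^2 .
\end{equation}

Work on $\Omega_n$. Take a sequence of partitions containing $t$, with $|\pi|\to0$. By lower semicontinuity, $S:=\sum_r|\Delta\mu_r|^2_\beta\le\liminf S^n_\pi$. This is almost surely finite, by Fatou's lemma. Hence $\Sigma^\Phi$ converges absolutely. Next,
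\begin{equation}\label{taylor}
\Phi(\mu_t)-\Phi(\mu_0)=I^\pi_t+\tfrac12Q^\pi_t(k)+\sum_{t_i<t}\Rc(\mu_{t_i},\mu_{t_{i+1}}).
\end{equation}
Let $\delta>0$. The path $\mu$ has finitely many jumps of $W_2$-size larger than $\delta$. On the intervals containing them, $\Rc(\mu_{t_i},\mu_{t_{i+1}})\to\Rc(\mu_{r-},\mu_r)$. On all other intervals, $W_2(\mu_{t_i},\mu_{t_{i+1}})\le2\delta$ once $|\pi|$ is small. By \eqref{rem},
\[
\Big|\sum_{t_i<t}\Rc(\mu_{t_i},\mu_{t_{i+1}})-\sum_{0<r\le t}\Rc(\mu_{r-},\mu_r)\Big|\le o(1)+\varpi(2\delta)(S^n_\pi+S),
\]
where $o(1)\to0$ almost surely for fixed $\delta$. The variables $S^n_\pi$ are bounded in probability and $\delta$ is arbitrary. So the left side tends to $0$ in probability.

Now $\sum_{r\le t}\Rc(\mu_{r-},\mu_r)=\Sigma^\Phi_t-\frac12\sum_{r\le t}\Delta Q_r$. Passing to the limit in \eqref{taylor} gives \eqref{ito2} almost surely on $\Omega_n$, for fixed $t$. Both sides are c\`adl\`ag and $\P(\Omega_n)\to1$, so (iii) follows. \qed

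\section{Common Noise, Filters and Measure-Valued Martingales}\label{sec4}

\subsection{Compatible Filtrations}

In the compatible case, both integrals can be written with a conditionally independent copy of $X$, as in \cite{CD,GZ,TT}.

\begin{Corollary}\label{cor1}
Let $\G$ be compatible, and let $\Phi\in\Cc^{2,0}$ have bounded $\nabla\varphi$, $\nabla^2\varphi$ and $Hk$. Let $X$ and $X'$ be $\F$-semimartingales satisfying {\bf (H)$_0$}, whose paths are independent and identically distributed given $\Gc_T$. Then for each $t$, almost surely,
\begin{align*}
\Phi(\mu_t)-\Phi(\mu_0)=\Sigma^\Phi_t+\E\Big[&A^\Phi_t+\int_0^t\partial_\mu\Phi(\mu_{r-},X_{r-})\cdot dL_r\\
&+\frac12\sum_{i,j}\int_0^t\partial_{x_i}\partial_{y_j}k(\mu_{r-},X_{r-},X'_{r-})\,d[X^i,X'^j]^c_r\,\Big|\,\Gc_T\Big].
\end{align*}
\end{Corollary}

\begin{proof}
Here $\mu$ is the flow of marginals of the conditional law of the path $X$ given $\Gc_T$. Let $\psi^\pi=\varphi(\mu_{t_i})$ on $(t_i,t_{i+1}]$. By \eqref{classical},
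\[
I^\pi_t=\E\Big[A^{\psi^\pi}_t+\int_0^t\nabla\psi^\pi_r(X_{r-})\cdot dL_r\,\Big|\,\Gc_T\Big].
\]
Both terms converge in $L^1$, by Lemma \ref{lemA}(b) and because $L\in\Hc^1$. This identifies the first integral in \eqref{ito2}.

For the second integral, first take $\tilde k=\chi(m)f(x)g(y)$ of finite rank. Put $U=f(X)$ and $U'=g(X')$. For $t\in\pi$, conditional independence gives
\[
Q^\pi_t(\tilde k)=\E\Big[\sum_{t_i<t}\chi(\mu_{t_i})(U_{t_{i+1}}-U_{t_i})(U'_{t_{i+1}}-U'_{t_i})\,\Big|\,\Gc_T\Big].
\]
Each of $U,U'$ is bounded, and is the sum of its initial value, an $\Hc^1$ martingale and a process of integrable variation. By integration by parts and dominated convergence, the inner sum converges in $L^1$ to $\int_0^t\chi(\mu_{r-})\,d[U,U']_r$.

Two independent c\`adl\`ag processes with the same law jump together only at the countably many fixed times of discontinuity of that law. Applying this conditionally on $\Gc_T$, with Fubini's theorem, we get
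\[
\E\Big[\sum_{r\le t}\chi(\mu_{r-})\Delta U_r\Delta U'_r\,\Big|\,\Gc_T\Big]=\sum_{r\le t}\chi(\mu_{r-})\la f,\Delta\mu_r\ra\la g,\Delta\mu_r\ra .
\]
Subtracting gives $Q^c_t(\tilde k)=\E[\int_0^t\chi(\mu_{r-})\,d[U,U']^c_r|\Gc_T]$, which is the required identity for $\tilde k$. It extends to $k$ on each $\Omega_n\in\Gc_T$, by Lemma \ref{lemApp}, \eqref{Qc} and dominated convergence.
\end{proof}

\subsection{Filtrations That Need Not Be Compatible}

In filtering, the continuous martingale part of $\la f,\mu\ra$ usually has the Kushner--Stratonovich form. This determines the second order term, whatever the jumps of the signal and of the observation are.

\begin{Corollary}\label{cor2}
In the setting of Theorem \ref{thm2}, let $\bar W$ be a $q$-dimensional $\G$-Brownian motion. Let $h^j_r(x)\in\R$ and $c^j_r(x)\in\R^d$ be bounded $\G$-predictable fields, and put
\[
\Gamma^j_rf=(h^j_r-\la h^j_r,\mu_r\ra)f+c^j_r\cdot\nabla f .
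\]
Suppose that, for all $f\in C_c^\infty$, the continuous martingale part of $\la f,\mu\ra$ is $\sum_j\int\la\Gamma^j_rf,\mu_r\ra\,d\bar W^j_r$. Then
\[
\int_0^t\la k(\mu_{r-}),d[\mu,\mu]^c_r\ra=\sum_{j=1}^q\int_0^t\la(\Gamma^j_r\otimes\Gamma^j_r)k(\mu_r),\mu_r\otimes\mu_r\ra\,dr .
\]
\end{Corollary}

\begin{proof}
The identity holds for the finite rank functions $k_l$ of Lemma \ref{lemApp}. Since $\la\Gamma^j_r1,\mu_r\ra=0$, its right side is unchanged when $k_l$ is normalized as in \eqref{normal}. After this normalization, $k_l$, $\nabla_xk_l$, $\nabla_yk_l$ and $Hk_l$ converge pointwise on $\Kc_n\times\R^{2d}$, and are bounded by $C(1+|x|)(1+|y|)$. We conclude on each $\Omega_n$ by \eqref{Qc} and dominated convergence.
\end{proof}

\begin{Corollary}\label{cor3}
Let $\mu$ be a c\`adl\`ag $\Pc_2$-valued process such that $\la f,\mu\ra$ is a $\G$-martingale for every $f\in C_b(\R^d)$, and $\E\int|x|^2\mu_T(dx)<\infty$. Then \eqref{ito2} holds for every $\Phi\in\Cc^{2,\alpha}$ with $\alpha>0$, and its first integral is a local martingale.
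\end{Corollary}

\begin{proof}
Give $\Omega\times\R^d$ the measure $\P(d\omega)\mu_T(\omega,dx)$. Let each $\Fc_t$ be the whole completed $\sigma$-algebra, and put $X_t(\omega,x)=x$. Then $\mu_t=\mathrm{Law}(X_t|\Gc_t)$, condition {\bf (H)$_0$} holds, and $A^\Phi=0$.
\end{proof}

\section{Example: Brownian Motion Observed at Many Scales}\label{sec5}

We prove Theorem \ref{thm3}. The observer receives information at $n$ spatial scales during the same time interval. Each scale contributes a fixed amount to the expected jumps of a suitable quadratic functional. We then find a single kernel that collects at least a multiple of $\sqrt n$ from these contributions.

\subsection{One Block}

Fix $n\ge1$. Let $\lambda_j=2^{j+4}$ and $D_j=\{i4^{-j}:0<i<4^j\}$, so that $D_0=\emptyset$. At each time $s\in D_j\setminus D_{j-1}$, $1\le j\le n$, we observe
\[
O_s=\cos(\lambda_jW_s).
\]
Let $\Oc_s$ be generated by the observations made at times $\le s$, and $\Oc_{s-}$ by those made at times $<s$. Let $m_s$ and $m_{s-}$ be the laws of $W_s$ given $\Oc_s$ and given $\Oc_{s-}$.

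\begin{Lemma}\label{lemBlock}
There are absolute constants $c,C>0$ such that, for each $n$, some $\kappa_n$ with $\|\kappa_n\|_{C^2_b}\le C$ satisfies
\[
\sum_{s\in D_n}\big|\E[\Phi_{\kappa_n}(m_s)-\Phi_{\kappa_n}(m_{s-})]\big|\ge c\sqrt n .
\]
\end{Lemma}

\begin{proof}
{\it Step 1: one scale.} Let $s\in D_j\setminus D_{j-1}$, and let $\sigma$ be the first time $u\ge s-4^{-j}$ with $\cos(\lambda_jW_u)=0$. Reflect $W$ about $W_\sigma$ after time $\sigma$. This preserves $\sigma$ and the law of $W$. After $\sigma$, it changes the sign of $\cos(\lambda_jW)$, and it leaves $\cos(\lambda_iW)$ unchanged for $i>j$.

All observations in $(s-4^{-j},s)$ have level $i>j$. So the reflection preserves every observation before $s$, and it reverses the sign of $O_s$ on $\{\sigma<s\}$. Hence $\E[O_s1_{\{\sigma<s\}}|\Oc_{s-}]=0$. On $\{\sigma\ge s\}$ we have $|W_s-W_{s-4^{-j}}|\le\pi/\lambda_j$, where $\pi$ is now the usual constant. Thus
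\[
\E\big[\E[O_s|\Oc_{s-}]^2\big]\le\P(\sigma\ge s)\le\P(|W_1|\le\pi/16)\le\tfrac14 .
\]
On the other hand, $\E[O_s^2]=\frac12(1+e^{-2\lambda_j^2s})\ge\frac12$.

For $\kappa=\cos(\lambda_j\cdot)$ we have $\Phi_\kappa(m)=\la\cos(\lambda_j\cdot),m\ra^2+\la\sin(\lambda_j\cdot),m\ra^2$. From $m_{s-}$ to $m_s$, the mean of the first square increases by at least $1/4$. By Jensen's inequality, the mean of the second does not decrease. Define the linear form
\[
T_j(\kappa)=\sum_{s\in D_j\setminus D_{j-1}}\E[\Phi_\kappa(m_s)-\Phi_\kappa(m_{s-})].
\]
The sum has $3\cdot4^{j-1}$ terms, so
\begin{equation}\label{Tj}
T_j\big(\lambda_j^{-2}\cos(\lambda_j\cdot)\big)\ge c_0:=3\cdot4^{-6}.
\end{equation}

\noindent{\it Step 2: all scales.} We use the argument behind Orlicz's theorem on unconditional convergence in $L^1$. For a continuous $2\pi$-periodic function $u$ with mean $\bar u$, let $\kappa^u$ be the periodic solution of $\kappa''=u-\bar u$ with $\kappa(0)=0$. Then $\|\kappa^u\|_{C^2_b}\le C\|u\|_\infty$. So $u\mapsto T_j(\kappa^u)$ is a signed measure $\vartheta_j$ on the circle. Since $T_j$ vanishes on constants, \eqref{Tj} shows that $\|\vartheta_j\|_{TV}\ge c_0$.

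Write $\vartheta_j=h_j\vartheta$ with $\vartheta=\sum_j|\vartheta_j|$. Averaging over independent signs $\epsilon_j$, Khintchine's inequality gives
\[
\E\Big\|\sum_j\epsilon_j\vartheta_j\Big\|_{TV}\ge\frac1{\sqrt2}\int\Big(\sum_jh_j^2\Big)^{1/2}d\vartheta\ge\frac1{\sqrt{2n}}\sum_j\|\vartheta_j\|_{TV}\ge c_0\sqrt{\frac n2}.
\]
Hence some $u$ with $\|u\|_\infty\le1$ satisfies $\sum_j|T_j(\kappa^u)|\ge c_0\sqrt n/2$. Take $\kappa_n=\kappa^u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

For $q\ge1$, put $n_q=16^q$, $N_q=16^{n_q}$ and $\ell_q=2^{-q}/N_q$. Divide the interval $E_q=[1-2^{1-q},1-2^{-q})$ into $N_q$ blocks $[b,b+\ell_q)$. On each block, apply the construction above, with $n=n_q$, to the Brownian motion
\[
W^b_s=\ell_q^{-1/2}(W_{b+\ell_qs}-W_b),\qquad0\le s\le1 .
\]
Mark the resulting objects with a superscript $b$. Define
\[
\Gc_{b+\ell_qs}=\Fc_b\vee\Oc^b_s\quad(0\le s<1),\qquad\Gc_1=\Fc_1 .
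\]
This is a subfiltration of $\F$ satisfying the usual conditions. Let $\mu$ be the flow of conditional laws of $W$.

For $\kappa\in C^2_b(\R)$, let $U=\Phi_\kappa(\mu)$ and
\[
Y_q(\kappa)=\sum_t\big|\E[\Delta U_t|\Gc_{t-}]\big|,
\]
where $t$ runs over the observation times $b+\ell_qs$, $s\in D_{n_q}$, in $E_q$. At such a time, $\mu_t$ and $\mu_{t-}$ are the images of $m^b_s$ and $m^b_{s-}$ under $x\mapsto W_b+\sqrt{\ell_q}\,x$. The functional $\Phi_\kappa$ is translation invariant, and $W^b$ is independent of $\Fc_b$. So the contribution of a block to $Y_q(\kappa)$ is a function of $W^b$ alone. The $N_q$ contributions are therefore independent and identically distributed.

By Taylor's formula, $|\Phi_\kappa(m)-\kappa(0)|$ is at most $\|\kappa''\|_\infty$ times the variance of $m$. The variances of $m^b_s$ and $m^b_{s-}$ have $L^2$ norm at most $\|W_1^2\|_{L^2}=\sqrt3$. Each block has fewer than $4^{n_q}$ observation times, so its contribution has $L^2$ norm at most $2\sqrt3\,4^{n_q}\ell_q\|\kappa''\|_\infty$. It follows that $\kappa\mapsto\E Y_q(\kappa)$ is a continuous seminorm on $C^2_b(\R)$, and that
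\begin{equation}\label{conc}
\E\big[(Y_q(\kappa)-\E Y_q(\kappa))^2\big]\le12\,N_q16^{n_q}\ell_q^2\,\|\kappa''\|_\infty^2=12\cdot4^{-q}\|\kappa''\|_\infty^2 .
\end{equation}

The functions $\tilde\kappa_q=\ell_q\,\kappa_{n_q}(\cdot/\sqrt{\ell_q})$ are bounded in $C^2_b(\R)$. By Lemma \ref{lemBlock},
\[
\E Y_q(\tilde\kappa_q)\ge cN_q\ell_q\sqrt{n_q}=c\,2^q .
\]
By the Banach--Steinhaus theorem, there is $\kappa\in C^2_b(\R)$ with $\sup_q\E Y_q(\kappa)=\infty$. By \eqref{conc}, $Y_q(\kappa)-\E Y_q(\kappa)\to0$ almost surely. Hence $\sum_qY_q(\kappa)=\infty$ almost surely.

Suppose that $U$ is a $\G$-semimartingale. It is bounded, hence special. Its predictable finite variation part $B$ satisfies $\Delta B_t=\E[\Delta U_t|\Gc_{t-}]$ at each deterministic time $t$. Then $\sum_qY_q(\kappa)\le\Var(B)<\infty$ almost surely, which is a contradiction. \qed

\end{document}
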